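\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\thref}[1]{Theorem \ref{#1}}
\newcommand{\leref}[1]{Lemma \ref{#1}}

\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\pd}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Borel singularities of the semiclassical propagator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\cH=-\frac{\hbar^2}{2}\Delta+V(x)$ be a Schr\"odinger operator with a real-analytic potential on $\R^n$, and let $\sum A_k(x,y,t)(i\hbar)^k$ be the amplitude in the semiclassical (WKB) expansion of its propagator. We prove that the Borel transform of this series is entire, for a set of $(x,y,t)$ of positive measure, if and only if $V$ is a polynomial of degree at most two. Thus, for every other potential and almost all $(x,y,t)$, the series diverges factorially and its Borel transform has a singularity at a finite distance. No assumption is made on the growth, the sign or the genericity of $V$. The same result holds for Coulomb systems and for all analytic potentials on an interval.
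\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

Let $V$ be a real-valued analytic function on a connected open set $U\subset\R^n$, and consider the Schr\"odinger equation
\begin{equation}\label{1.1}
i\hbar\,\frac{\pd K}{\pd t}=-\frac{\hbar^2}{2}\Delta K+V(x)K.
\end{equation}
For small $t$, the semiclassical expansion of its fundamental solution is the formal series
\begin{equation}\label{1.2}
K(x,y,t)\sim\frac{e^{iS(x,y,t)/\hbar}}{(2\pi i\hbar t)^{n/2}}
\sum_{k=0}^{\infty}A_k(x,y,t)\,(i\hbar)^k .
\end{equation}
Here $S$ is the action of the classical trajectory which goes from $y$ to $x$ in time $t$ and stays close to the segment $[y,x]$. The coefficients $A_k$ are the solutions, analytic at $t=0$, of the transport equations
\begin{equation}\label{1.3}
\frac{\pd A_k}{\pd t}+\nabla S\cdot\nabla A_k+\frac12\Bigl(\Delta S-\frac nt\Bigr)A_k=\frac12\Delta A_{k-1},
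\qquad A_k|_{t=0}=\delta_{k0},
\end{equation}
with $A_{-1}=0$. The leading term of \eqref{1.2} is Van Vleck's formula \cite{VV}.

If $V$ is a polynomial of degree at most two, the leading term is exact. In other cases one expects $A_k$ to grow like $k!$, so that the Borel transform
\begin{equation}\label{1.4}
\widehat A(x,y,t;\zeta)=\sum_{k=0}^{\infty}A_k(x,y,t)\frac{\zeta^k}{k!}
\end{equation}
has a finite radius of convergence. The expectation that such series diverge goes back to Dyson \cite{Dy}. Balian and Bloch \cite{BB}, Lipatov \cite{Li} and Voros \cite{Vo} explained the singularities of Borel transforms by complex classical trajectories, and this picture underlies the theory of resurgence. However, it does not show that any singularity is actually present, since the required trajectories may fail to exist or to contribute. Indeed, the analogous statement for eigenvalues is false: the energy levels of the Morse oscillator are polynomials in $\hbar$.

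The rigorous results on divergence known to us concern special situations. Jaffe \cite{Ja} treated polynomial interactions with nonnegative coefficients. The growth rate found by Bender and Wu \cite{BW} for the quartic oscillator was justified by Harrell and Simon \cite{HS}. For stationary equations in one variable the Borel singularities can be described through turning points, see \cite{Ni} and the references there. In several variables there are upper bounds and summability theorems, for example those of Harg\'e \cite{Ha1,Ha2} and of Li, Li and Tang \cite{LLT}. The weaker question of when the leading term is exact was raised by Dowker \cite{Do}; for a result in dimension one see \cite{SD}.

In this paper we show that the expectation is correct for every analytic potential on $\R^n$. To state the result we specify what small $t$ means. For a segment $I\subset U$, let $\|V\|_{I,\delta}$ be the supremum of $|V|$ over the $\delta$-neighborhood of $I$ in $\C^n$. We set it equal to $\infty$ unless the real points of this neighborhood lie in $U$ and $V$ extends to it holomorphically. A real triple $(x,y,t)$ with $t>0$ and $I=[y,x]\subset U$ is called \emph{admissible} if
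$$54\,n^2t^2\,\|V\|_{I,\delta}<\delta^2\quad\text{for some }\delta>0.$$
For each segment in $U$ this holds for all sufficiently small $t$.

\begin{Theorem}\label{th1.1}
Suppose that $U=\R^n$, or that $n=1$, or that $\Delta V=\lambda V$ for a constant $\lambda\ge0$. Then the following are equivalent.
\begin{itemize}
\item[(i)] $V$ is a polynomial of degree at most two.
\item[(ii)] $A_k=0$ for all $k\ge1$.
\item[(iii)] The Borel transform \eqref{1.4} is an entire function of $\zeta$ for a set of admissible triples $(x,y,t)$ of positive Lebesgue measure.
\end{itemize}
If these conditions fail, then for almost every admissible triple
\begin{equation}\label{1.5}
0<\limsup_{k\to\infty}\left|\frac{A_k(x,y,t)}{k!}\right|^{1/k}<\infty .
\end{equation}
\end{Theorem}

The upper bound in \eqref{1.5} is of a standard kind, see \cite{Sj}. The new statement is the lower bound. It says that the Gevrey order of \eqref{1.2} is exactly one, and that $\widehat A$ has a singular point on a finite circle. In particular the series can be exact, finite or convergent only for quadratic potentials. The third hypothesis covers the Yukawa potential and all Coulomb systems in three-dimensional space, with any number of particles and any masses and charges.

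The lower bound is much more than divergence, and it cannot be detected at any fixed order in $V$. For an entire potential, the contribution of each order in $V$ has an entire Borel transform. For $V=\cos x$, even the full small-time expansion of the heat kernel has an entire Borel transform \cite{Ha1}.

The proof does not construct complex trajectories. We first convert (iii) into an estimate, uniform in $j$, for the formal $j$th moment of the integral of $V$ along a Brownian bridge. Here we use a dichotomy from potential theory, in the way P\'erez-Marco \cite{PM} used one for normal forms. The estimate has two consequences as $j\to\infty$. An energy inequality bounds $V$ in a complex ball by its size near the real ball, and the positivity of even moments bounds $V$ at real points. A doubling argument, of the type used in \cite{PQS}, combines the two.

\section{The Brownian bridge and the coefficients $A_k$}

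In this section we express the coefficients $A_k$ through moments of the Brownian bridge, and we derive from (iii) the estimate on which the rest of the paper is based.

For $z\in\C^n$ we write $|z|$ for the Hermitian norm and $z^2$ for $z_1^2+\dots+z_n^2$. The operators $\nabla$, $\Delta$ and $E=(x-y)\cdot\nabla$ act on $x$. Note that $a+E$ is injective on power series in $x-y$ if $a>0$. Constants $C,C_1,C_2,C_3\ge1$ depend only on $n$. Constants $C_R,C',C''$ may depend on all the data, but not on the indices $j,k$.

Let $B_s$, $0\le s\le1$, be the standard Brownian bridge in $\R^n$, and let $\|B\|=\max_s|B_s|$. Each coordinate has covariance $G(s,s')=\min(s,s')-ss'$. From the classical bound $\Prob(\|B\|>a)\le2ne^{-2a^2/n}$ we get
\begin{equation}\label{2.1}
\Ex\|B\|^{2k}\le n^{2k}k!.
\end{equation}
Put $\gamma(s)=y+s(x-y)$ and
$$Z(\sigma)=\int_0^1V\bigl(\gamma(s)+\sigma B_s\bigr)\,ds .$$
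We define $m_{j,k}(x,y)$ to be the expectation of the coefficient of $\sigma^{2k}$ in the Taylor series of $Z(\sigma)^j$, and we put $m_{j,k}=0$ for $k<0$. The coefficients of the odd powers have expectation zero, by symmetry. Observe that
\begin{equation}\label{2.2}
m_{j,0}=\overline V^{\,j},\quad\text{where }\ \overline V=\int_0^1V(\gamma(s))\,ds,\qquad (1+E)\overline V=V(x).
\end{equation}
If $V$ is holomorphic and $|V|\le N$ within distance $r$ of the possibly complex segment $\gamma$, then $|Z(\sigma)|\le N$ for $|\sigma|<r/\|B\|$. Cauchy's inequality and \eqref{2.1} show that $m_{j,k}$ is holomorphic and
\begin{equation}\label{2.3}
|m_{j,k}|\le N^j\,(n^2/r^2)^k\,k!.
\end{equation}

The moments satisfy the recursion
\begin{equation}\label{2.4}
(j+k+E)\,m_{j,k}=\tfrac12\Delta m_{j,k-1}+jV(x)\,m_{j-1,k}.
\end{equation}
Indeed, let $V$ be a polynomial. By the Markov property, the functions
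$$u_j=(2\pi\tau)^{-n/2}e^{-(x-y)^2/2\tau}\,\frac{\tau^j}{j!}\,\Ex Z(\sqrt\tau)^j$$
are the terms of the Duhamel series for $\pd_\tau-\frac12\Delta-V$, see \cite{Si}. So $(\pd_\tau-\frac12\Delta)u_j=Vu_{j-1}$, which is \eqref{2.4}. The general case follows for real $x,y$ by approximating $V$ with polynomials in $C^\infty$ near the segment, and then for complex $x,y$ by analytic continuation.

Next we describe the classical action. Let $I=[y_0,x_0]\subset U$ be a real segment with $\|V\|_{I,3r}\le N$, where $0<N<\infty$. Consider the set
\begin{equation}\label{2.5}
P=\bigl\{(x,y,c)\in\C^{2n+1}:\ |x-x_0|<r,\ |y-y_0|<r,\ 6n^2N|c|<r^2\bigr\}.
\end{equation}
For $(x,y,c)\in P$ we have $|\nabla V|\le N/r$ and $\|V''\|\le4N/r^2$ within distance $r$ of $\gamma$. Since $\int_0^1G(s,s')\,ds'\le1/8$, the contraction principle gives a unique solution, with $|w|\le r$, of
$$w(s)=c\int_0^1G(s,s')\,\nabla V\bigl(\gamma(s')+w(s')\bigr)\,ds'.$$
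It is holomorphic in $(x,y,c)$ and satisfies $|\dot w|\le|c|N/r$. For $c=t^2$ the path $\gamma+w$ is the classical trajectory, with time rescaled to $[0,1]$. Hence
$$S=\frac1t\Bigl(\frac{(x-y)^2}{2}-\psi(x,y,t^2)\Bigr),\qquad
\psi=\int_0^1\Bigl(cV(\gamma+w)-\tfrac12\dot w^2\Bigr)ds,$$
and on $P$
\begin{equation}\label{2.6}
|\psi|\le2|c|N .
\end{equation}
The Hamilton--Jacobi equation for $S$ becomes
\begin{equation}\label{2.7}
(2c\,\pd_c-1+E)\psi=cV+\tfrac12(\nabla\psi)^2 .
\end{equation}

Let $\cD$ be the union of all the sets \eqref{2.5}. It contains $(x,y,t^2)$ for every admissible triple. It is connected, because each $P$ is convex and meets the connected set of points $(x,y,0)$ with $[y,x]\subset U$.

\begin{Lemma}\label{le2.1}
There are holomorphic functions $b_k$ on $\cD$ such that the solutions of \eqref{1.3} are $A_k=t^kb_k(x,y,t^2)$. On the set \eqref{2.5} they satisfy
\begin{equation}\label{2.8}
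|b_k|\le2\,(2n^2/r^2)^k\,k!.
\end{equation}
Moreover, the identity
\begin{equation}\label{2.9}
\sum_{j,k\ge0}\frac{c^jh^{k-j}}{j!}\,m_{j,k}=e^{\psi/h}\sum_{k\ge0}b_kh^k
\end{equation}
holds in the ring of formal power series in $c$ whose coefficients are formal Laurent series in $h$.
\end{Lemma}

\begin{proof}
Denote the left-hand side of \eqref{2.9} by $\Phi$. The recursion \eqref{2.4} says that
$$\Bigl(2c\,\pd_c+h\,\pd_h+E-\frac h2\Delta\Bigr)\Phi=\frac ch\,V\Phi .$$
Since $\psi=O(c)$, we can define power series $b_k$ in $c$, for all $k\in\mathbb Z$, by $e^{-\psi/h}\Phi=\sum b_kh^k$. Explicitly,
\begin{equation}\label{2.10}
b_k=\sum_{j,l\ge0}\frac{c^j(-\psi)^l}{j!\,l!}\,m_{j,k+j+l}.
\end{equation}
Using \eqref{2.7} we find
\begin{equation}\label{2.11}
\bigl(2c\,\pd_c+k+E-\nabla\psi\cdot\nabla-\tfrac12\Delta\psi\bigr)b_k=\tfrac12\Delta b_{k-1}.
\end{equation}
Let $b_{k,p}$ be the coefficient of $c^p$ in $b_k$. It vanishes for $k<-p$ by \eqref{2.10}. Equation \eqref{2.11} expresses $(2p+k+E)b_{k,p}$ linearly through $b_{k-1,p}$ and the $b_{k,p'}$ with $p'<p$. For $-p\le k<0$ we have $2p+k>0$. Induction on $p$, and for fixed $p$ on $k$, therefore gives $b_k=0$ for all $k<0$. This proves \eqref{2.9}.

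On $P$ the number $\theta=n^2(|c|N+|\psi|)/r^2$ is at most $1/2$, by \eqref{2.6}. By \eqref{2.3}, the series \eqref{2.10} is majorized by
$$(n^2/r^2)^k\sum_{p\ge0}\frac{(k+p)!}{p!}\,\theta^p=(n^2/r^2)^k\,k!\,(1-\theta)^{-k-1}.$$
So it converges uniformly on $P$, and \eqref{2.8} holds. If two of the sets \eqref{2.5} intersect, their intersection is convex and contains a real point with $c=0$, near which the two definitions of $b_k$ agree. Thus $b_k$ is well defined on $\cD$.

Finally, \eqref{2.11} is the transport equation \eqref{1.3} for $t^kb_k(x,y,t^2)$, and $b_k=\delta_{k0}$ at $c=0$. The analytic solution of \eqref{1.3} is unique, since its coefficient of $t^p$, $p\ge1$, is found by inverting $p+E$.
\end{proof}

We can now translate condition (iii).

\begin{Lemma}\label{le2.2}
Assume {\rm(iii)}. Let $I=[y_0,x_0]\subset U$ be a real segment with $\|V\|_{I,\delta}\le N$, where $0<N<\infty$. Then for every $R\ge\delta^2$ there is a constant $C_R$ such that
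\begin{equation}\label{2.12}
|m_{j,k}(x,y)|\le C_R\,\frac{k!}{R^k}\Bigl(\frac{C_1NR}{\delta^2}\Bigr)^{j}
\end{equation}
for all $j,k\ge0$ and all complex $x,y$ with $|x-x_0|\le\delta/6$, $|y-y_0|\le\delta/6$.
\end{Lemma}

\begin{proof}
The functions $v_k=k^{-1}\log|b_k/k!|$ are plurisubharmonic, or identically $-\infty$, on the connected set $\cD$. They are locally uniformly bounded above by \eqref{2.8}. Let $v=\limsup v_k$, and let $v^*$ be its upper semicontinuous regularization. We use the following standard facts \cite{BT,Kl}:
\begin{itemize}
\item either $v^*$ is plurisubharmonic, or $v^*\equiv-\infty$, and in the second case $v_k\to-\infty$ locally uniformly (Hartogs' lemma);
\item the set $\{v<v^*\}$ is pluripolar;
\item a pluripolar set meets $\R^{2n+1}$ in a set of Lebesgue measure zero.
\end{itemize}
By (iii), $v=-\infty$ on a real set of positive measure. Hence $v^*\equiv-\infty$. So for each compact subset of $\cD$ and each $R$, we have $|b_k|\le C_Rk!R^{-k}$ on this subset.

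Take $r=\delta/3$ in \eqref{2.5} and put $c_0=r^2/(12n^2N)$. On the circle $|c|=c_0$ we have $|\psi|\le r^2\le R$. By \eqref{2.9}, $m_{j,k}/j!$ is the coefficient of $c^j$ in
$$\sum_{l=\max(0,j-k)}^{j}\frac{\psi^l}{l!}\,b_{k-j+l}.$$
Moreover,
$$\frac{j!}{l!}\,(k-j+l)!=\binom jl(j-l)!\,(k-j+l)!\le\binom jl\,k!.$$
Cauchy's inequality in $c$ now gives
$$|m_{j,k}|\le C_R\,c_0^{-j}\sum_{l=0}^j\binom jl\,k!\,R^{l}R^{-(k-j+l)}=C_R\,\frac{k!}{R^k}\Bigl(\frac{2R}{c_0}\Bigr)^j .$$
This is \eqref{2.12} with $C_1=216n^2$.
\end{proof}

The point of \eqref{2.12} is that $R$ is arbitrary while $C_1$ is fixed. The constant $C_R$, over which we have no control, will disappear when we take $j$th roots.

\section{The growth of the potential}

Throughout this section we assume the hypotheses of \thref{th1.1} and condition (iii). We first show that $V$ is entire, and then prove two estimates for its growth.

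\begin{Lemma}\label{le3.1}
The potential $V$ extends to an entire function on $\C^n$.
\end{Lemma}

\begin{proof}
Since $B_s$ is Gaussian with variance $s(1-s)$ in each coordinate,
$$m_{1,k}(x,x)=\frac{\Delta^kV(x)}{2^kk!}\int_0^1s^k(1-s)^k\,ds=\frac{k!\,\Delta^kV(x)}{2^k(2k+1)!}.$$
By \leref{le2.2}, each point of $U$ has a complex neighborhood on which
\begin{equation}\label{3.1}
|\Delta^kV|\le C_R\,(2k+1)!\,(2/R)^k\quad\text{for all large }R.
\end{equation}
If $n=1$, this and Cauchy's inequality show that the Taylor series of $V$ converges everywhere. If $U=\R^n$, we use a device from the theory of polyharmonic functions of infinite order \cite{ACL}. By \eqref{3.1}, the series $\sum_k(-1)^ks^{2k}\Delta^kV(x)/(2k)!$ defines a harmonic function of $(x,s)$ on all of $\R^{n+1}$. Such a function extends to an entire function, and at $s=0$ it equals $V$.

Finally, let $\Delta V=\lambda V$ with $\lambda\ge0$. For real $x$, Wick's formula gives the identity of formal series
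$$\sum_km_{2,k}(x,x)h^k=\int_0^1\!\!\int_0^1e^{\lambda h(G(s,s)+G(s',s'))/2}\sum_l\frac{h^lG(s,s')^l}{l!}\,|\nabla^lV(x)|^2\,ds\,ds'.$$
All terms are nonnegative, and $\iint G^k=2\,k!^2/(2k+2)!$. Therefore
$$|\nabla^kV(x)|^2\le\frac{(2k+2)!}{2\,k!}\,m_{2,k}(x,x)\le C_R\,(2k+2)!\,R^{-k}$$
for all large $R$. Again the Taylor series of $V$ converges everywhere.
\end{proof}

Admissible triples remain admissible for the extended potential, with the same coefficients $A_k$. Hence (iii) still holds, and from now on we may take $U=\R^n$. For $y\in\R^n$ we put
$$M(y,r)=\max\{|V(z)|:\ z\in\C^n,\ |z-y|\le r\}.$$
The next lemma bounds $V$ in a complex ball by its size in a thin neighborhood of a real ball. Its proof uses the classical fact that the Laplacian is hyperbolic in imaginary directions, see \cite{Ga}.

\begin{Lemma}\label{le3.2}
Let $y\in\R^n$, $0<\delta\le r$ and $N>0$. If $M(x,\delta)\le N$ for all real $x$ with $|x-y|\le4r$, then
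$$M(y,r)\le C_2\,(r/\delta)^2N .$$
\end{Lemma}

\begin{proof}
We may take $y=0$, and we regard $m_{j,k}$ and $\overline V$ as entire functions of the first argument. Put $a=C_1N/\delta^2$. By \leref{le2.2}, Cauchy's inequality and compactness, for every $R\ge\delta^2$
\begin{equation}\label{3.2}
|m_{j,k}(x)|+|\nabla m_{j,k}(x)|\le C_R\,k!\,R^{-k}(aR)^j,\qquad x\in\R^n,\ |x|\le4r.
\end{equation}
For $2r\le s\le4r$ let
$$D_s=\{x+i\eta:\ x,\eta\in\R^n,\ |x|+|\eta|\le s\},\qquad M_s=\max_{D_s}|V|.$$
The main step is to prove that
\begin{equation}\label{3.3}
\max_{D_s}|\overline V|\le C\bigl(as^2+s\sqrt{aM_s}\bigr).
\end{equation}

Fix a real unit vector $\omega$. For $0\le\tau<s$ let $\|\cdot\|$ denote the norm in $L^2(dx)$ on the slice $\{x+i\tau\omega:|x|\le s-\tau\}$ of $D_s$. If $f$ is entire and $F(x,\tau)=f(x+i\tau\omega)$, then
$$\Delta f=\Delta'F-F_{\tau\tau},\qquad|\nabla f|^2=|F_\tau|^2+|\nabla'F|^2,$$
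where the prime refers to the directions orthogonal to $\omega$. Hence
$$\pd_\tau|\nabla f|^2=2\,\mathrm{div}'\,\mathrm{Re}\bigl(\overline{F_\tau}\,\nabla'F\bigr)-2\,\mathrm{Re}\bigl(\overline{F_\tau}\,\Delta f\bigr).$$
The flux density through the boundary of the slice is at most $|\nabla f|^2$, and the boundary moves inward with unit speed. It follows that
$$\frac d{d\tau}\|\nabla f\|^2\le2\|\nabla f\|\,\|\Delta f\|,\qquad\frac d{d\tau}\|f\|^2\le2\|f\|\,\|\nabla f\|.$$

Put $\nu=j+k+1$ and
$$\cE_{j,k}(\tau)=\bigl(\|\nabla m_{j,k}\|^2+\nu^2s^{-2}\|m_{j,k}\|^2\bigr)^{1/2},\qquad\cE_{-1,k}=0.$$
By \eqref{2.4},
$$\Delta m_{j,k}=2(\nu+E)\,m_{j,k+1}-2jV\,m_{j-1,k+1}.$$
Since $|z|\le s$ on $D_s$, we obtain
$$\cE_{j,k}'\le\frac\nu{2s}\,\cE_{j,k}+\|\Delta m_{j,k}\|\le\frac\nu{2s}\,\cE_{j,k}+4s\,\cE_{j,k+1}+2sM_s\,\cE_{j-1,k+1}.$$
Here and below the differential inequalities are understood in integrated form. Now choose
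$$R=\max\bigl(4e^3s^2,\ s\sqrt{M_s/(2a)}\bigr),\qquad\Lambda=4aR,$$
and put
$$p_{j,k}=\frac{R^k}{k!\,\Lambda^j}\,e^{-3\nu\tau/s}\,\cE_{j,k}.$$
Since $R\ge4e^3s^2$ and $R\Lambda\ge2s^2M_s$, the last inequality gives
\begin{equation}\label{3.4}
s\,p_{j,k}'\le-\tfrac52(j+k+1)\,p_{j,k}+(k+1)\,p_{j,k+1}+(k+1)\,p_{j-1,k+1}.
\end{equation}
As $V$ is entire, \eqref{2.3} holds with arbitrarily large radius. So for each fixed $j$ we have $p_{j,k}=O(2^{-k})$ uniformly in $\tau$. We may therefore sum \eqref{3.4} over all $k\ge0$ and $0\le j\le J$. On the right-hand side the total coefficient of $p_{j,k}$ is at most $-\frac52(j+k+1)+2k<0$. Consequently
$$p_{J,0}(\tau)\le\sum_{j,k\ge0}p_{j,k}(0).$$
By \eqref{3.2} with $2R$ in place of $R$, we have $p_{j,k}(0)\le C'(j+k+1)2^{-j-k}$, so the sum is finite. In view of \eqref{2.2} this means that $\|\overline V^{\,J}\|\le C''(e^3\Lambda)^J$ for all $J$. Letting $J\to\infty$ we get $|\overline V|\le e^3\Lambda$ on the slice. The union of the slices, for all $\tau$ and $\omega$, is dense in $D_s$, and \eqref{3.3} follows.

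It remains to pass from $\overline V$ to $V$. Let $2r\le s<s'\le4r$ and $z\in D_s$. Then $\zeta z\in D_{s'}$ for all complex $\zeta$ with $|\zeta-1|\le(s'-s)/(2s)$. By \eqref{2.2},
$$V(z)=\overline V(z)+\frac{d}{d\zeta}\overline V(\zeta z)\Big|_{\zeta=1}.$$
Put $X(s)=1+M_s/(ar^2)$. Cauchy's inequality and \eqref{3.3} give
$$X(s)\le\frac{Cr}{s'-s}\sqrt{X(s')}.$$
We apply this successively to the radii $s_i=4r-2^{1-i}r$, $i\ge0$. Since $X$ is bounded on $[2r,4r]$, we obtain
$$X(2r)\le\prod_{i\ge0}(C2^i)^{2^{-i}}=4C^2.$$
The set $D_{2r}$ contains the complex ball of radius $r$, so the lemma is proved.
\end{proof}

The second estimate uses in an essential way that $V$ is real.

\begin{Lemma}\label{le3.3}
Let $y\in\R^n$, $\mu,N,\rho>0$ and $L,T\ge1$. Suppose that
$$M(y,\mu)\le N,\qquad M(y,\rho\mu)\le e^TN,\qquad\rho^2\ge C_3L^2T .$$
Then $|V(x)|\le C_3L^2N$ for all real $x$ with $|x-y|\le L\mu$.
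\end{Lemma}

\begin{proof}
We take $C_3=15e^2C_1$, which exceeds $24en^2$. Replacing $V(x)$ by $V(y+\mu x)/N$ multiplies the moments by $\mu^{2k}N^{-j}$. So we may assume that $y=0$ and $\mu=N=1$, and that, by \leref{le2.2}, the numbers $m_{j,k}=m_{j,k}(0,0)$ satisfy
\begin{equation}\label{3.5}
|m_{j,k}|\le C_R\,k!\,R^{-k}(C_1R)^j\quad\text{for every }R\ge1 .
\end{equation}
Let $j$ be a positive even integer, and put
$$\ell=3L^2,\qquad\sigma^2=\ell/j,\qquad q=\lceil Tj\rceil\le2Tj,\qquad\xi=\sigma\|B\|/\rho .$$

We first compare a true expectation with the formal moments. By Cauchy's inequality, the term of degree $p$ in the Taylor series of $Z(\sigma)^j$ has modulus at most $e^{Tj}\xi^p$. Let $Q$ be the sum of the terms of degree less than $2q$. If $\xi\le1/2$, then $|Z(\sigma)^j-Q|\le2e^{Tj}\xi^{2q}$. If $\xi>1/2$, then $|Q|\le2e^{Tj}(2\xi)^{2q}$. By \eqref{2.1},
$$\Ex(2\xi)^{2q}\le\bigl(4n^2\sigma^2q/\rho^2\bigr)^q\le\bigl(24n^2L^2T/\rho^2\bigr)^q\le e^{-Tj}.$$
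Hence
\begin{equation}\label{3.6}
\Ex\bigl[Z(\sigma)^j;\ \xi\le\tfrac12\bigr]\le2+\Ex Q=2+\sum_{k<q}m_{j,k}\,\sigma^{2k}.
\end{equation}
For $k<q$ define the integer $i$ by $(i-1)j\le k<ij$, and use \eqref{3.5} with $R=e\ell i$. We have
$$k!\,(\sigma^2/R)^k\le e^{-k}\le e^{-(i-1)j},\qquad i\le e^{i-1}.$$
So the $k$th term in \eqref{3.6} has modulus at most $C_R(eC_1\ell)^j$. Since $i\le2T+1$, only finitely many values of $R$ occur as $j$ varies. Therefore
\begin{equation}\label{3.7}
\Ex\bigl[Z(\sigma)^j;\ \xi\le\tfrac12\bigr]\le C'j\,(eC_1\ell)^j .
\end{equation}

Now we bound the same expectation from below. Let $w$ be a real piecewise linear path with
$$w(0)=w(1)=0,\qquad\max|w|\le L,\qquad\tfrac12\int_0^1|\dot w|^2ds\le\ell .$$
Since $\rho>2L$, for small $\eta>0$ the event $\|\sigma B-w\|<\eta$ implies $\xi\le1/2$. The Cameron--Martin formula and the symmetry of $B$ give
$$\Prob\bigl(\|\sigma B-w\|<\eta\bigr)\ge e^{-\ell/\sigma^2}\,\Prob\bigl(\sigma\|B\|<\eta\bigr),$$
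and the right-hand side is at least $\frac12e^{-j}$ for large $j$. Since $V$ is real and $j$ is even, $Z(\sigma)^j\ge0$, so we may restrict the expectation in \eqref{3.7} to this event. Taking $j$th roots and letting first $j\to\infty$ and then $\eta\to0$, we find
\begin{equation}\label{3.8}
\Bigl|\int_0^1V(w(s))\,ds\Bigr|\le e^2C_1\ell .
\end{equation}

Let $x$ be real with $|x|\le L$. We apply \eqref{3.8} to two paths. The first goes from $0$ to $x$ and back with constant speed. The second goes to $x$, rests there, and returns, spending time $1/3$ on each stage. The values of $\frac12\int|\dot w|^2$ are $2|x|^2$ and $3|x|^2$. The integrals of $V$ are $\overline V(x)$ and $\frac23\overline V(x)+\frac13V(x)$. Hence $|V(x)|\le5e^2C_1\ell=C_3L^2$.
\end{proof}

\section{Proof of the theorem}

Suppose that (i) holds. Then $S$ is a polynomial of degree at most two in $(x,y)$, so $\Delta S$ depends only on $t$. The equations \eqref{1.3} are solved by a function $A_0$ of $t$ alone and by $A_k=0$ for $k\ge1$. This gives (ii), and (ii) clearly implies (iii). The upper bound in \eqref{1.5} is \eqref{2.8}. The lower bound holds almost everywhere precisely when (iii) fails. Thus it remains to prove the implication (iii)$\Rightarrow$(i).

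Assume (iii), so that $V$ is entire and Lemmas \ref{le3.2} and \ref{le3.3} apply. We first show that $V$ is a polynomial. Put $M^+=\max(1,M)$, and let $L\ge3$ be a large number, depending only on $n$. We say that a pair $(y,\mu)\in\R^n\times(0,\infty)$ is \emph{steep} if
$$M^+(y,L\mu)>L^6M^+(y,\mu).$$
We claim that there are no steep pairs.

Suppose that there is one. Then there is a steep pair $(y,\mu)$ with the additional property
\begin{equation}\label{4.1}
(x,\mu/2)\text{ is not steep for any real }x\text{ with }|x-y|\le4L^3\mu .
\end{equation}
Otherwise we could construct an infinite sequence of steep pairs $(y_i,\mu_i)$ with $\mu_{i+1}=\mu_i/2$ and $|y_{i+1}-y_i|\le4L^3\mu_i$. The points $y_i$ would converge to some $y_\infty$. Both $M^+(y_i,L\mu_i)$ and $M^+(y_i,\mu_i)$ would then tend to $\max(1,|V(y_\infty)|)$, which is impossible for steep pairs.

The statements of Lemmas \ref{le3.2} and \ref{le3.3} are invariant under real translations and dilations. So we may assume that the pair in \eqref{4.1} is $(0,1)$. Put $N=M^+(0,1)$. If $x,x'$ are real, $|x|\le4L^3$ and $|x'-x|\le1$, then
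$$M^+(x',\tfrac12)\le M^+(x,\tfrac L2)\le L^6M^+(x,\tfrac12).$$
Moving from the origin in steps of length at most one, we obtain
$$M(x,\tfrac12)\le L^{6(|x|+1)}N\quad\text{for real }x\text{ with }|x|\le4L^3 .$$
\leref{le3.2} with $\delta=1/2$ now gives, if $L$ is large,
\begin{equation}\label{4.2}
M(0,r)\le4C_2r^2L^{24r+6}N\le L^{40r}N,\qquad1\le r\le L^3 .
\end{equation}

Next we apply \leref{le3.3} with $\mu=1$, $\rho=L^3$, $T=40L^3\log L$, and with $5L$ in place of $L$. Its last hypothesis reads $L^6\ge1000\,C_3L^5\log L$, which is true for large $L$. We conclude that
\begin{equation}\label{4.3}
|V(x)|\le N':=25C_3L^2N\quad\text{for real }x\text{ with }|x|\le5L .
\end{equation}

Let $x$ be real with $|x|\le4L+1$, and let $\omega$ be a real unit vector. Consider the function $V(x+\zeta\omega)$ on the half-disc $|\zeta|\le L/2$, $\mathrm{Im}\,\zeta\ge0$. It is bounded by $N'$ on the diameter, by \eqref{4.3}. It is bounded by $L^{240L}N'$ on the arc, by \eqref{4.2} with $r=6L$. The harmonic measure of the arc at the point $i\tau$ equals $\frac4\pi\arctan(2\tau/L)$, which is at most $3\tau/L$. By the two constants theorem,
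$$|V(x+i\tau\omega)|\le L^{720\tau}N',\qquad0\le\tau\le1 .$$
Hence $M(x,1/720)\le LN'$ for all real $x$ with $|x|\le4L$. A second application of \leref{le3.2} gives
$$M(0,L)\le C_2(720L)^2LN'\le CL^5N .$$
For large $L$ this is at most $L^6N$, so the pair $(0,1)$ is not steep. This contradiction proves the claim.

It follows that $M^+(0,L^i)\le L^{6i}M^+(0,1)$ for all $i\ge0$. By Liouville's theorem, $V$ is a polynomial. Therefore the hypotheses of \leref{le3.3} hold with $y=0$, $\mu=1$, $N=M^+(0,1)$ and an arbitrary $L\ge1$, provided that we take $T$ proportional to $\log\rho$ and $\rho$ large enough. The lemma gives
$$|V(x)|\le C_3N\max(1,|x|^2)\quad\text{on }\R^n.$$
So the degree of $V$ is at most two, and the proof is complete. \qed

\begin{Remark}
The reality of $V$ cannot be dropped. If $n\ge2$ and $V=f(x_1+ix_2)$ with $f$ entire, then $\psi=c\overline V$ and $(\nabla\psi)^2=\Delta\psi=0$, so that $A_k=\delta_{k0}$.

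The three alternative hypotheses of \thref{th1.1} were used only in \leref{le3.1}. The estimate \eqref{3.1} follows from (iii) without them, so \eqref{1.5} also holds almost everywhere for every potential which violates \eqref{3.1}. We leave open the remaining local case, in which $n\ge2$ and $V$ satisfies \eqref{3.1} on a proper subset of $\R^n$ but is neither entire nor an eigenfunction of $\Delta$ with nonnegative eigenvalue. We also do not prove that the singularity provided by \eqref{1.5} is located at the action of a complex trajectory, as the picture of \cite{BB} predicts.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{ACL} N.~Aronszajn, T.~M.~Creese and L.~J.~Lipkin, \emph{Polyharmonic functions}, Clarendon Press, Oxford, 1983.

\bibitem{BB} R.~Balian and C.~Bloch, \emph{Solution of the Schr\"odinger equation in terms of classical paths}, Ann. Physics \textbf{85} (1974), 514--545.

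\bibitem{BT} E.~Bedford and B.~A.~Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. \textbf{149} (1982), 1--40.

\bibitem{BW} C.~M.~Bender and T.~T.~Wu, \emph{Anharmonic oscillator}, Phys. Rev. \textbf{184} (1969), 1231--1260.

\bibitem{Do} J.~S.~Dowker, \emph{When is the `sum over classical paths' exact?}, J. Phys. A \textbf{3} (1970), 451--461.

\bibitem{Dy} F.~J.~Dyson, \emph{Divergence of perturbation theory in quantum electrodynamics}, Phys. Rev. \textbf{85} (1952), 631--632.

\bibitem{Ga} P.~R.~Garabedian, \emph{Partial differential equations}, Wiley, New York, 1964.

\bibitem{Ha1} T.~Harg\'e, \emph{Borel summation of the small time expansion of the heat kernel. The scalar potential case}, arXiv:1301.7742.

\bibitem{Ha2} T.~Harg\'e, \emph{Borel summation of the semi-classical expansion of the partition function associated to the Schr\"odinger equation}, arXiv:1305.3738.

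\bibitem{HS} E.~Harrell and B.~Simon, \emph{The mathematical theory of resonances whose widths are exponentially small}, Duke Math. J. \textbf{47} (1980), 845--902.

\bibitem{Ja} A.~Jaffe, \emph{Divergence of perturbation theory for bosons}, Comm. Math. Phys. \textbf{1} (1965), 127--149.

\bibitem{Kl} M.~Klimek, \emph{Pluripotential theory}, Clarendon Press, Oxford, 1991.

\bibitem{LLT} S.~Li, Y.~Li and X.~Tang, \emph{Heat kernel and resurgence}, arXiv:2606.21909.

\bibitem{Li} L.~N.~Lipatov, \emph{Divergence of the perturbation-theory series and the quasi-classical theory}, Soviet Phys. JETP \textbf{45} (1977), 216--223.

\bibitem{Ni} N.~Nikolaev, \emph{Geometry and resurgence of WKB solutions of Schr\"odinger equations}, arXiv:2410.17224.

\bibitem{PM} R.~P\'erez-Marco, \emph{Convergence or generic divergence of the Birkhoff normal form}, Ann. of Math. (2) \textbf{157} (2003), 557--574.

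\bibitem{PQS} P.~Pol\'a\v{c}ik, P.~Quittner and P.~Souplet, \emph{Singularity and decay estimates in superlinear problems via Liouville-type theorems, I}, Duke Math. J. \textbf{139} (2007), 555--579.

\bibitem{SD} I.~Semiz and K.~Duztas, \emph{On the exactness of the semi-classical approximation for non-relativistic one dimensional propagators}, arXiv:quant-ph/0608211.

\bibitem{Si} B.~Simon, \emph{Functional integration and quantum physics}, Academic Press, New York, 1979.

\bibitem{Sj} J.~Sj\"ostrand, \emph{Singularit\'es analytiques microlocales}, Ast\'erisque \textbf{95} (1982).

\bibitem{VV} J.~H.~Van Vleck, \emph{The correspondence principle in the statistical interpretation of quantum mechanics}, Proc. Nat. Acad. Sci. U.S.A. \textbf{14} (1928), 178--188.

\bibitem{Vo} A.~Voros, \emph{The return of the quartic oscillator. The complex WKB method}, Ann. Inst. H. Poincar\'e Sect. A \textbf{39} (1983), 211--338.

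\end{thebibliography}

\end{document}
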